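\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Thermodynamic Geometry of Charged AdS Black Holes in a Cavity of Arbitrary Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ruppeiner invariant $R$ of a Reissner-Nordstrom-AdS black hole is known to differ from that of a Reissner-Nordstrom black hole in a cavity, which has been read as a hint that black hole microstates depend on the boundary condition. These systems, however, differ both in the wall and in the cosmological constant $\Lambda$. We obtain $R$ in closed form for every cavity radius, every $\Lambda\leq0$ and every dimension $D\geq4$, and determine exactly which black holes have a sign of $R$ that is independent of the wall. Apart from two explicit families, every nonextremal black hole has $R<0$ for a distant wall and $R>0$ for a nearby one, although its entropy as a function of mass and charge is unchanged. By contrast, the divergence of $R$ at extremality is caused by $\Lambda$. We also prove that there is always exactly one critical point, at which $RC_\Phi t^2\to1/8$. This removes a reported boundary dependence of the critical amplitude.
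\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A black hole has an entropy and a temperature \cite{BH}, but in asymptotically flat space it is often unable to reach stable equilibrium with a heat bath. A negative cosmological constant cures this. Schwarzschild-AdS black holes undergo the Hawking-Page transition \cite{HP}, and Reissner-Nordstrom-AdS (RN-AdS) black holes of fixed charge have a van der Waals-like transition between a small and a large phase \cite{CEJM}.

A second cure is to enclose the black hole in a cavity with a fixed metric on its wall \cite{York,BBWY}. RN black holes in a cavity also have a van der Waals-like transition, in four \cite{CV,Lundgren} and higher \cite{FL} dimensions. Cavities have been combined with a cosmological constant in \cite{BCM,PL,CV,SM}. In holography, a wall at finite radius corresponds to a $T\bar T$-type deformation of the dual theory \cite{MMV,HKST}.

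Thermodynamic geometry aims to extract microscopic information from such equilibrium data. In ordinary systems the curvature $R$ of the Ruppeiner metric tends to be negative for attractive and positive for repulsive interactions \cite{Rup95}, and this rule is widely applied to black holes. For RN-AdS black holes, $R$ was computed in \cite{Shen,Niu}, with the charge $Q$ and the potential $\Phi$ playing the roles of pressure and volume. A curvature based on the quasilocal energy was considered in \cite{MZ} and found to depend on the boundary radius.

The work closest to ours is that of Wang, Wu and Yang \cite{WWY}, who compared the four-dimensional RN-AdS black hole with the RN black hole in a cavity. They reported differences in the regions where $R>0$, in the extremal limit, in the signs of $R$ across the first-order transition, and in the critical amplitude of $R$. They concluded that either $R$ contains more than microscopic information, or the microstates may be tied to the boundary condition. The cavity analysis was later carried over to the extended phase space \cite{WY} and to rotating black holes \cite{HTWY}. Recently, the way in which boundary terms at AdS infinity select a thermodynamic metric was clarified in \cite{XX}.

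The comparison in \cite{WWY} changes the bulk theory and the boundary together, so it cannot tell which of them causes a given difference. To separate the two, we hold a black hole fixed and move the wall. Our main result is a complete classification, for all $D\geq4$ and $\Lambda\leq0$, of the black holes for which this motion changes the sign of $R$. The exact formula behind it also explains the other three differences. To our knowledge, neither the formula for finite radius and nonzero $\Lambda$ nor the classification has been given before.

In section \ref{Sec:PS} we establish the phase structure, compute $R$, classify its sign, and treat the extremal limit and the first-order transition. Section \ref{Sec:CB} deals with the critical point, and section \ref{Sec:DC} contains our conclusions. We use units with $G=\hbar=c=k_B=1$.

\section{Phase Structure and Thermodynamic Geometry}
\label{Sec:PS}

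Let $E(S,Q)$ be the thermal energy, with $dE=TdS+\Phi dQ$. As in \cite{Shen,WWY}, the Ruppeiner metric is minus the Hessian of $S$ in the coordinates $(U,\Phi)$, where $U=E-Q\Phi$. Writing $L=\ln T$ and using subscripts $S,Q$ for partial derivatives, we have
\begin{equation}
ds_R^2=\frac{dTdS-dQd\Phi}{T}=a\,dS^2-b\,dQ^2,\qquad a=L_S=\frac1{C_Q},\qquad b=\frac{E_{QQ}}{T}.
\end{equation}
(The subscripts on the heat capacities $C_Q$ and $C_\Phi$ show what is held fixed.) The scalar curvature of this diagonal metric is
\[
R=\frac{a_{QQ}-b_{SS}}{ab}+\frac{a_Sb_S-a_Q^2}{2a^2b}+\frac{b_S^2-a_Qb_Q}{2ab^2}.
\]
The Maxwell relation $(Tb)_S=T_{QQ}$ reads $b_S+ab=L_{QQ}+L_Q^2$. Its $S$ derivative gives $a_{QQ}-b_{SS}=a_Sb+ab_S-2L_Qa_Q$, and therefore
\begin{equation}
2a^2R=\Big(2a+\frac{b_S}{b}\Big)\Big(a_S+a\frac{b_S}{b}\Big)-\frac{a_Q}{b}\Big[a_Q+a\Big(\frac{b_Q}{b}+4L_Q\Big)\Big].
\label{master}
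\end{equation}
We will also need
\begin{equation}
\frac1{C_\Phi}=L_S-L_Q\frac{E_{SQ}}{E_{QQ}}=a-\frac{L_Q^2}{b}.
\label{CPhi}
\end{equation}

\subsection{RN-AdS Black Holes in a Cavity}

In $D=n+3$ dimensions, with $n\geq1$, the black hole is
\begin{equation}
ds^2=-fdt^2+\frac{dr^2}{f}+r^2d\Omega_{n+1}^2,\qquad f=1-\frac{\mu}{r^n}+\frac{Q^2}{r^{2n}}+\frac{r^2}{l^2}.
\end{equation}
The value $l=\infty$ is allowed. The parameters $\mu$ and $Q$ are constant multiples of the mass $M$ and of the charge, and these constants do not affect $ds_R^2$. The horizon radius satisfies $\mu=p(r_+)+Q^2/r_+^n$, where $p(r)=r^n+r^{n+2}/l^2$. For a wall at $r_B>r_+$, the entropy, the quasilocal energy and the wall temperature are \cite{BBWY,BCM,FL}
\begin{equation}
S=\frac{\Omega_{n+1}r_+^{n+1}}{4},\qquad E=\frac{(n+1)\Omega_{n+1}r_B^n}{8\pi}\big(\sqrt{f_0}-\sqrt h\big),\qquad T=\frac{T_H}{\sqrt h}.
\label{thermo}
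\end{equation}
Here $h=f(r_B)$, $f_0=1+r_B^2/l^2$, $T_H=f'(r_+)/4\pi$, and $\Omega_{n+1}$ is the area of the unit sphere. All thermodynamic derivatives are taken at fixed $r_B$ and $l$. We write
\begin{equation}
h=B(C-Q^2),\qquad B=\frac{r_+^{-n}-r_B^{-n}}{r_B^n},\qquad BC=\frac{p(r_B)-p(r_+)}{r_B^n}.
\end{equation}
Then $h_S=B_S(Q_e^2-Q^2)$, where $Q_e^2=r_+^{n+1}p'(r_+)/n$ is the square of the extremal charge at radius $r_+$.

Multiplying $S$ by a constant multiplies $ds_R^2$ by the same constant. Near any given state we may thus measure entropy in units of the value of $(n+1)S$ at that state. In these units the curvature is $\hat R=(n+1)SR$. At the state itself, $\partial_S=\theta$ and $\partial_S^2=\theta^2-(n+1)\theta$, where $\theta=r_+\partial/\partial r_+$.

A nonextremal black hole is described, without reference to the wall, by
\begin{equation}
\sigma=\frac{(n+2)r_+^2}{nl^2+(n+2)r_+^2}\in[0,1),\qquad s=\frac{Q^2}{Q_e^2-Q^2}\in[0,\infty).
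\end{equation}
Thus $\sigma=0$ means $\Lambda=0$, and $s\to\infty$ is the extremal limit. We abbreviate
\[
u=1+s,\qquad m=\theta\ln Q_e^2=2(n+\sigma),\qquad j_0=2\sigma-1 .
\]
Since $B_S\propto r_+^{-2n-1}$, the quantity $j=h_{SS}/h_S=\partial_S\ln T_H$ and its derivative are
\begin{align}
j&=mu-2n-1=j_0+ms,\nonumber\\
j_S&=(n+1)(2n+1)+\big[2n(n-1)+(6n+2)\sigma\big]u-m^2u^2 .
\end{align}
The combination $H=j_S-j^2$ obeys
\begin{equation}
1-H=j_0(n-1+4\sigma)+\big[(3n-1)(2n+6\sigma)+16\sigma^2\big]s+2m^2s^2 .
\label{H}
\end{equation}

The wall enters through $z=r_+/r_B\in(0,1)$. We define
\begin{equation}
\gamma=-\frac{B_S}{B}=\frac{n}{1-z^n},\qquad y=-\frac{(BC)_S}{BC}=\frac{\gamma z^n}{K},\qquad w=\frac{C_S}{C}=\gamma-y\equiv n+x .
\end{equation}
Here $K=z^nC/Q_e^2=1-\sigma+\sigma\langle v^{2/n}\rangle\geq1$, and $\langle\cdot\rangle$ is the uniform average over $1\leq v\leq z^{-n}$. With $\Delta=y+uw=\gamma+sw$, one finds
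\begin{equation}
k\equiv-\frac{h_S}{h}=\frac{\gamma y}{\Delta},\qquad a=j+\frac k2,\qquad b=\frac{2C}{k(C-Q^2)^2}>0 .
\label{ab}
\end{equation}

We need a few bounds on $x=(\gamma-n)(1-1/K)$. Convexity of the reciprocal gives $1/K\leq1-\sigma+\sigma\langle v^{-2/n}\rangle$. Since $v^{-2/n}\leq1+(v^{-2}-1)/n$ and $\langle v^{-2}\rangle=z^n$, it follows that
\begin{equation}
x\geq\sigma z^n,\qquad\text{and hence}\qquad \gamma(\sigma-x)\leq n\sigma,\qquad x\Delta\geq\sigma y .
\label{xlow}
\end{equation}
For $n\geq2$, the inequality $v^{2/n}\leq1+2(v-1)/n$ gives $K-1\leq\sigma/(\gamma-n)$, so that
\begin{equation}
x\leq\sigma/K\qquad(n\geq2).
\label{xup}
\end{equation}
For $n=1$, put $\rho=r_B/r_+-1$. Then $K=1+\sigma\rho+\sigma\rho^2/3$ and
\begin{equation}
y=\frac1{\rho K},\qquad x=\frac{\sigma(1+\rho/3)}{K},\qquad x-\sigma=\frac{\sigma\rho(1-3\sigma-\sigma\rho)}{3K}.
\label{x4}
\end{equation}
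In every dimension, therefore, $0\leq x<1$, $n\leq w<n+1\leq m$ and $k\leq y<\gamma\leq\Delta$.

\subsection{Phase Structure}

We compare the black hole phases at fixed $T$ and $Q$, for arbitrary $l$ and finite $r_B$. By eqn.~(\ref{ab}),
\begin{equation}
\frac{\partial a}{\partial s}=m-\frac{kw}{2\Delta}>0,
\label{as}
\end{equation}
and $a\to\infty$ at extremality. At $Q=0$ we have $a=2\sigma-1+y/2$, with $y=r_+p'(r_+)/[p(r_B)-p(r_+)]$. This increases strictly from $-1$ to $\infty$ as $r_+$ runs from $0$ to $r_B$, so it vanishes at a single radius $r_0$. The unstable region $a<0$ is consequently the region under a smooth graph $Q^2=q(r_+)$, $0<r_+<r_0$, and $q$ tends to zero at both ends. The stationary points of $q$ are the critical points, $a=a_S=0$.

At a critical point, let $c_1-c_2r_+^{n+1}$ be the tangent line of $\sqrt h$, regarded as a function of $S$. Both $c_1$ and $c_2$ are positive. Because $E_{SS}=E_{SSS}=0$, the polynomial
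\begin{align*}
r_+^n\big[(c_1-c_2r_+^{n+1})^2-h\big]={}&\frac{Q^2}{r_B^n}+\Big(c_1^2-f_0-\frac{Q^2}{r_B^{2n}}\Big)r_+^n+\frac{r_+^{2n}}{r_B^n}\\
&-2c_1c_2r_+^{2n+1}+\frac{r_+^{2n+2}}{l^2r_B^n}+c_2^2r_+^{3n+2}
\end{align*}
has a zero of order at least four there. Its coefficients change sign at most four times. By Descartes' rule, this zero has order exactly four and is the only positive zero. The polynomial is positive near $r_+=0$, so it is nonnegative for all $r_+>0$. Hence $E_{SSSS}>0$, that is,
\begin{equation}
a_{SS}>0\quad\text{at every critical point.}
\label{aSS}
\end{equation}
By eqns.~(\ref{as}) and (\ref{aSS}), every stationary point of $q$ is a strict maximum. There is therefore exactly one critical point, with charge $Q_c$.

At fixed $Q>0$, $T$ runs from $0$ at extremality to $\infty$ at the wall. It is monotonic for $Q\geq Q_c$. For $Q<Q_c$ it has one maximum and one minimum, so there are Small, Intermediate and Large BH branches. The free energy difference between the stable branches is strictly monotonic in $T$, and the equal area rule gives exactly one first-order transition. The van der Waals structure thus holds throughout the family.

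\subsection{Ruppeiner Invariant}

Put $\Gamma=\gamma+y$. Using $Q\partial_Qs=2su$ and $Q^2/(C-Q^2)=sy/\Delta$, we obtain from eqn.~(\ref{ab})
\begin{gather}
k_S=k(j+k),\qquad \frac{b_S}{b}=k-j-\Gamma,\qquad Q^2b=\frac{2su}{\Delta},\qquad Qa_Q=2su\Big(m-\frac{kw}{2\Delta}\Big),\nonumber\\
QL_Q=-\frac{s(2uw+y)}{\Delta},\qquad Q\Big(\frac{b_Q}{b}+4L_Q\Big)=-\frac{6suw}{\Delta}.
\label{ders}
\end{gather}
Eqn.~(\ref{master}) becomes
\begin{align*}
2a^2\hat R={}&(j-\Gamma+2k)\Big[H-j(\Gamma-k)-\frac k2(\Gamma-2k)\Big]\\
&-\frac{2su}{\Delta}\Big(m\Delta-\frac{kw}{2}\Big)\big(m\Delta-2kw-3jw\big).
\end{align*}
Because $suw^2=\Delta(\Delta+k-\Gamma)$, the terms in $k^3$ and $k^2$ cancel. Substituting $k=\gamma y/\Delta$ and $\gamma=w+y$, the right side reduces identically to $X(w)+(y/\Delta)(\gamma Y+2swW)$, where
\begin{align}
X(w)&=(j-w)(H-jw)-2suwm(mu-3j),\nonumber\\
Y&=\tfrac12w^2+w\big[j(s+\tfrac12)+5sum\big]-j^2-2sum^2\label{Y1}\\
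&=(w-j_0)\big[j_0+\tfrac w2+(m+w)s\big]-2(\sigma-x)s\big[j_0+2m-\tfrac w2+3ms\big],\label{Y2}\\
W&=-j_S-sum^2=2u\big[n(n+1)+(n-1)\sigma+2\sigma^2\big]-(n+1)(2n+1).\nonumber
\end{align}
The function $X$ is quadratic in $w$, with constant term $jH$ and leading coefficient $j$. Hence $X(w)=(w/n)X(n)+(xj/n)(nw-H)$. Inserting eqn.~(\ref{H}) gives $X(n)=-2uV$, with
\begin{equation}
V=\sigma j(2j-1)+n(n+1)-n(2n+1)\sigma .
\end{equation}
The Ruppeiner invariant of the whole family is therefore
\begin{equation}
\boxed{\;2a^2\hat R=-\frac{2w}{n}\,uV+\frac{xj}{n}\,(nw-H)+\frac{y}{\Delta}\,\big(\gamma Y+2swW\big).\;}
\label{R}
\end{equation}

Three special cases will be useful. For a distant wall, $x,y,k\to0$, and
\begin{equation}
2a^2\hat R\to-2uV,\qquad a\to j\qquad(r_B\to\infty).
\label{far}
\end{equation}
This is the RN-AdS case studied in \cite{Shen,Niu}, and for $n=1$ it reproduces the AdS formula of \cite{WWY}.

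For a nearby wall, $x\to\sigma$, while $\gamma$, $y$, $\Delta$ and $k$ all behave as $1/(1-z)$. At $x=\sigma$, eqn.~(\ref{Y2}) gives $Y=(n+1-\sigma)Z/2$, where
\begin{equation}
Z=n-2+5\sigma+6(n+\sigma)s .
\end{equation}
Thus
\begin{equation}
\hat R=(n+1-\sigma)\,Z\,(1-z)+O\big((1-z)^2\big).
\label{near}
\end{equation}

Finally, for $\Lambda=0$ we have $x=0$ and $y=nz^n/(1-z^n)$, and
\begin{equation}
\frac{2a^2\Delta\hat R}{n+1}=\frac Z2\,y^2+n\Big[4ns^2+(3n-4)s+\frac n2-3\Big]y-2n^2u^2 .
\label{flat}
\end{equation}
For $n=1$ this reproduces the cavity formula of \cite{WWY}.

\subsection{Sign of the Ruppeiner Invariant}

We now fix a nonextremal black hole and let $r_B$ range over $(r_+,\infty)$. On the spinodal $a=0$, the sign of $R$ means that of the right side of eqn.~(\ref{R}). The numbers $V$ and $Z$ depend only on the black hole. For every $D\geq4$ and $\Lambda\leq0$, exactly one of the following holds.
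\begin{itemize}
\item[(i)] $V\leq0$. Then $R>0$ for every position of the wall.
\item[(ii)] $Z\leq0$. Then $R<0$ for every position of the wall.
\item[(iii)] $V>0$ and $Z>0$. Then $R<0$ for all sufficiently distant walls, and $R>0$ for all sufficiently close ones.
\end{itemize}
Case (iii) follows from eqns.~(\ref{far}) and (\ref{near}). It remains to show that no intermediate wall changes the sign in the other two cases.

\emph{Case (i).} Since $j(2j-1)\geq-1/8$, the condition $V\leq0$ forces
\[
\sigma\geq\frac{n(n+1)}{n(2n+1)+1/8}>\frac12 .
\]
In particular $Z>0$, so (i) and (ii) exclude each other. Also $j\geq j_0>0$, and eqn.~(\ref{H}) gives $H<1$. The first two terms of eqn.~(\ref{R}) are thus nonnegative. Since $\sigma<1$, the condition $V\leq0$ further gives $j(2j-1)<n^2$. Hence $j<n$, or
\begin{equation}
ms<n-j_0 .
\label{sbound}
\end{equation}

To bound the third term, we use eqn.~(\ref{Y2}) with $\gamma\geq w\geq n$ and $\gamma(\sigma-x)\leq n\sigma$:
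\[
\gamma Y+2swW\geq w\Big\{(w-j_0)\big[j_0+\tfrac w2+(m+w)s\big]+2sW\Big\}-2n\sigma s\big[j_0+2m-\tfrac n2+3ms\big].
\]
The expression in braces increases with $w$. At $w=n$ it equals
\[
(n-j_0)\big(j_0+\tfrac n2\big)+\big[(n+1)(3n-2)-2\sigma+4\sigma^2\big]s+4\big[n(n+1)+(n-1)\sigma+2\sigma^2\big]s^2,
\]
which is positive. We may therefore replace $w$ by $n$ in the lower bound. By eqn.~(\ref{sbound}), the constant term above exceeds $ms(j_0+n/2)$. Collecting terms, we get
\begin{gather}
\gamma Y+2swW>n\big(e_1s+e_2s^2\big),\label{third}\\
e_1=4n^2-n-2-2(n+1)\sigma-4\sigma^2,\qquad e_2=4\big[n(n+1)-(2n+1)\sigma-\sigma^2\big].\nonumber
\end{gather}
For $n\geq2$ we have $e_1\geq4n^2-3n-8>0$ and $e_2\geq4(n-2)(n+1)\geq0$, so $R>0$.

For $n=1$ we also use the second term of eqn.~(\ref{R}). By eqn.~(\ref{xlow}) it is at least $(y/\Delta)\sigma j(1-H)$. Here $\sigma\geq16/25$, so $\sigma j_0>1/6$, and eqn.~(\ref{H}) gives
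\begin{align*}
\sigma j(1-H)&\geq\sigma j_0(4+20\sigma+24\sigma^2)s+\sigma m(4+12\sigma+16\sigma^2)s^2\\
&\geq\Big(\frac23+\frac{10\sigma}{3}+4\sigma^2\Big)s+21s^2 .
\end{align*}
We add eqn.~(\ref{third}), in which $e_1=1-4\sigma-4\sigma^2$ and $e_2\geq-8$. The sum exceeds $(5-2\sigma)s/3+13s^2\geq0$, so again $R>0$.

\emph{Case (ii).} For $n\geq2$, the condition $Z\leq0$ holds only for $n=2$ and $\sigma=s=0$. The right side of eqn.~(\ref{flat}) is then $-4y-8<0$.

For $n=1$, the condition reads $s\leq(1-5\sigma)/[6(1+\sigma)]$. It implies $\sigma\leq1/5$, $s\leq1/6$ and $-1\leq j<0$. We bound the three terms of eqn.~(\ref{R}) in turn.

First, $V\geq2-3\sigma\geq7/5$, so the first term is at most $-14/5$.

Next, $w-H\geq1-H\geq4\sigma j_0\geq-1/2$ and $-1<xj\leq0$, so the second term is at most $1/2$.

Finally, $W=4u(1+\sigma^2)-6<0$, and eqn.~(\ref{Y1}) gives
\[
Y=\frac{(2-\sigma)Z}{2}+(x-\sigma)\Big[\frac{w+1+\sigma}{2}+j\Big(s+\frac12\Big)+5sum\Big].
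\]
The bracket lies between $1-2/3$ and $8/5+7/3$, so it is positive and less than $4$. Eqn.~(\ref{x4}) gives $y(x-\sigma)\leq\sigma(1-3\sigma)/3\leq1/36$. Hence $yY\leq1/9$, and since $\gamma\leq\Delta$, the third term is at most $1/9$.

Altogether $2a^2\hat R\leq-14/5+1/2+1/9<0$, which completes the proof.

In physical variables, family (ii) consists of the five-dimensional Schwarzschild black hole and the four-dimensional black holes with
\begin{equation}
\frac{Q^2}{r_+^2}\leq\frac{(l^2+3r_+^2)(l^2-12r_+^2)}{l^2(7l^2+24r_+^2)}.
\end{equation}
Family (i) consists of those AdS black holes that already have $R\geq0$ without a wall. In particular, \emph{for $D\geq5$ no charged black hole has $R<0$ for all walls}. The reversal in case (iii) is not tied to an instability: if $j>0$, then $a>0$ for every wall.

For $\Lambda=0$ and $Z>0$, the quadratic (\ref{flat}) has exactly one positive root, so $R$ changes sign exactly once. This covers all charged black holes in $D\geq5$. In $D=4$ it covers those with $Q^2>r_+^2/7$, a threshold that can also be read off from the formula in \cite{WWY}. For a Schwarzschild black hole in $D\geq6$, the sign changes at $(r_+/r_B)^{D-3}=4/(D-1)$.

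For $\Lambda<0$ there can be more sign changes. Take $n=1$, and let $\sigma\to0$ and $u\to\infty$ with $c=4\sigma u^2/3$ and $\rho$ fixed. Eqn.~(\ref{R}) gives
\[
\frac{a^2\hat R}{2u}\to c\rho-1+\frac2\rho .
\]
For $0<c<1/8$ this is positive, negative and positive again as $\rho$ grows. Since $V>0$, $R$ is negative for still more distant walls. Such a black hole therefore changes sign at least three times when $\sigma$ is small enough.

\subsection{Extremal Limit}

Let $s\to\infty$ at fixed $r_+$, $r_B$ and $l$. Then $a\simeq j\simeq ms$ and $H\simeq-2j^2$, while the last term of eqn.~(\ref{R}) is only $O(s)$. We find $\hat R=2(x-\sigma)s+O(1)$. Since $u=n/[4\pi r_+(1-\sigma)T_H]$,
\begin{equation}
\lim_{T_H\to0}T_HR=\frac{n\,(x-\sigma)}{2\pi(n+1)(1-\sigma)\,r_+S}.
\label{ext}
\end{equation}
Eqns.~(\ref{CPhi}) and (\ref{ders}) show that $RC_\Phi\to-1$ whenever $x\neq\sigma$. A relation of this form was found for Kerr-Newman black holes by Ruppeiner \cite{Rup08}. The residue (\ref{ext}) leads to three possibilities.
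\begin{itemize}
\item For $\Lambda=0$, eqn.~(\ref{flat}) gives $R\to0$ for every wall, including $r_B=\infty$.
\item For $\Lambda<0$ and $D\geq5$, eqn.~(\ref{xup}) gives $x<\sigma$, so $R\to-\infty$ for every wall.
\item For $\Lambda<0$ and $D=4$, eqn.~(\ref{x4}) shows that $x-\sigma$ has the sign of $l^2-3r_+(r_++r_B)$. Thus $R\to+\infty$ if $3r_+(r_++r_B)<l^2$, and $R\to-\infty$ if $3r_+(r_++r_B)>l^2$.
\end{itemize}
The contrast between $R=-\infty$ and $R=0$ found in \cite{WWY} is therefore an effect of $\Lambda$. A wall cannot create the pole, and it removes the pole only on the surface $3r_+(r_++r_B)=l^2$ in four dimensions.

\subsection{First-Order Phase Transition}

In $D=4$ and at small charge, the signs of $R$ in the coexisting Small and Large BH phases were found in \cite{WWY} to be $(-,-)$ for $l=\infty$ and $(-,+)$ for $r_B=\infty$. Neither pattern survives as $Q\to0$ with both lengths finite. In this limit the size and the free energy of Small BH tend to zero. The transition hence tends to the Hawking-Page point of the neutral black hole, where $E=TS$, at a finite temperature $T$.

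For Small BH, $r_+\to0$ and $h,K\to f_0$. Then $\sigma=O(r_+^2)$, $y=O(r_+)$, and
\[
r_+u\to\frac1{4\pi T\sqrt{f_0}},\qquad \frac{x}{r_+}\to\frac{r_B}{l^2f_0}.
\]
The second term of eqn.~(\ref{R}) is of order $u^2$, and the others are $O(u)$. It follows that
\begin{equation}
SR\to\frac{r_B}{4\pi l^2Tf_0^{3/2}}>0 .
\end{equation}

For Large BH we set $s=0$. The condition $E=TS$ reads $\sqrt{f_0/h}=1+y/4$, while the definition of $y$ gives $f_0/h=1+y(1-2\sigma/3)$. Thus
\begin{equation}
y=8-\frac{32\sigma}{3},\qquad0<\sigma<\frac34 .
\label{HPy}
\end{equation}
Each $r_B/l$ gives one solution, because $y$ and $\sigma$ both increase with $r_+$. Conversely, $\sigma$ fixes $\rho$ through $\rho K=1/y$. So $r_B/l=(1+\rho)\sqrt{\sigma/[3(1-\sigma)]}$ increases from $0$ to $\infty$ with $\sigma$. On the curve (\ref{HPy}), eqn.~(\ref{R}) factorizes:
\begin{equation}
2a^2\hat R=\frac{(w-j_0)(9-10\sigma)}{3}\,(x-x_0),\qquad x_0=\frac{2(1-\sigma)(9-20\sigma)}{9-10\sigma}.
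\end{equation}
Hence $R>0$ for $\sigma\geq9/20$. On $0\leq\sigma\leq9/20$, $x_0$ decreases from $2$ to $0$. By eqn.~(\ref{x4}), $x$ is determined by
\[
\sigma=G(x,y)\equiv\frac{x(x+y)^2}{y\,(x+y+1/3)},
\]
where $\partial_xG>0$ and $\partial_y\ln G\geq-1/y^2$. As $y\geq16/5$ on this interval,
\[
\partial_xG\,\frac{dx}{d\sigma}=1+\frac{32}{3}\,\partial_yG\geq1-\frac{32\sigma}{3y^2}>0 .
\]
So $x$ increases from $0$ and meets $x_0$ exactly once. Substitution shows that $G(x_0,y)-\sigma$ changes sign between $\sigma=0.372$ and $0.373$, which corresponds to $r_B/l\approx0.55$. For sufficiently small charge, the pattern is thus $(+,-)$ below this value of $r_B/l$ and $(+,+)$ above it. Together with the two limits of \cite{WWY}, all four sign patterns occur.

\section{Critical Behavior}
\label{Sec:CB}

Let $t=(T-T_c)/T_c$, and let $\delta S$ and $\delta Q$ be the displacements from the critical point. There $a_Q>0$, $L_Q<0$, $a_{SS}>0$ and $b>0$, by eqns.~(\ref{ders}), (\ref{as}), (\ref{aSS}) and (\ref{ab}). Counting $\delta Q$ as $O(\delta S^2)$, we have
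\begin{equation}
L-L_c=L_Q\,\delta Q+a_Q\,\delta Q\,\delta S+\frac{a_{SS}}{6}\,\delta S^3+O(\delta S^4).
\end{equation}
To leading order, the equal area rule gives
\begin{equation}
t\simeq L_Q\,\delta Q,\qquad\delta S_{l/s}\simeq\pm\sqrt{-\frac{6a_Q\,\delta Q}{a_{SS}}}
\end{equation}
for the saturated Large and Small BH. In both phases,
\begin{equation}
a\simeq a_Q\,\delta Q+\frac{a_{SS}}{2}\,\delta S^2\simeq-\frac{2a_Q}{L_Q}\,t .
\label{acrit}
\end{equation}
The exponents take their mean field values for every $D$, $l$ and $r_B$:
\begin{itemize}
\item $C_\Phi=-b/L_Q^2$ is finite and negative at the critical point, so $\alpha=0$.
\item $\Phi_S=TL_Q\neq0$, so $|\Phi_l-\Phi_s|\propto t^{1/2}$ and $\beta=1/2$.
\item $(\partial\Phi/\partial Q)_T=T(b-L_Q^2/a)\propto t^{-1}$, so the susceptibility exponent is $1$.
\item At $t=0$, $\delta Q\propto\delta S^3\propto\delta\Phi^3$, so $\delta=3$.
\end{itemize}

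Since $a=a_S=0$ at the critical point, eqn.~(\ref{master}) gives $2a^2R\to-a_Q^2/b$. Combining this with eqns.~(\ref{acrit}) and (\ref{CPhi}), we obtain, on both sides of the coexistence curve,
\begin{equation}
\lim_{t\to0}RC_\Phi t^2=\frac18 .
\label{amp}
\end{equation}
An amplitude of this magnitude is known for AdS black holes \cite{WLM,WWY,MRW}, for their dual field theories \cite{RMWM}, and for generic equations of state with constant heat capacity \cite{Hu}. The point here is that it holds for every wall. The cavity value $0.051$ in \cite{WWY}, which was taken as a possible sign of boundary dependence, must therefore be corrected.

To make this explicit, take $n=1$, $l=\infty$ and $r_B=1$. The critical point is $r_+=5-2\sqrt5$, $Q=\sqrt5-2$ \cite{CV,Lundgren}, where $s=1/4$, $y=\sqrt5/2$ and $k=1$. Eqns.~(\ref{CPhi}) and (\ref{ders}) give
\[
C_\Phi=-\frac{10\pi r_+^2}{5-\sqrt5}\approx-3.167,
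\]
in agreement with \cite{WWY}. The curvature is then $R\simeq-0.039\,t^{-2}$, in place of the $-0.016\,t^{-2}$ reported there.

\section{Discussion and Conclusion}
\label{Sec:DC}

We have computed the Ruppeiner invariant of charged black holes with the wall radius and the cosmological constant as independent parameters, in all dimensions $D\geq4$. The roles of these two parameters are collected in Table \ref{tab}.

\begin{table}[h]
\begin{tabular}{l|l}\hline
Property & Result for $\Lambda\leq0$\\\hline
Phase structure & van der Waals-like, one critical point, for every wall\\
$\lim RC_\Phi t^2$ & $1/8$ for every wall\\
Sign of $R$ for a given black hole & depends on the wall if and only if $V>0$ and $Z>0$\\
Extremal limit, $\Lambda=0$ & $R\to0$ for every wall\\
Extremal limit, $\Lambda<0$, $D\geq5$ & $R\to-\infty$ for every wall\\
Extremal limit, $\Lambda<0$, $D=4$ & pole with the sign of $l^2-3r_+(r_++r_B)$\\
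Small/Large signs, $D=4$, $Q\to0$ & $(+,-)$ for $0<r_B/l\lesssim0.55$, $(+,+)$ for larger finite $r_B/l$\\\hline
\end{tabular}
\caption{Dependence of the thermodynamics and of $R$ on the wall and on $\Lambda$.}
\label{tab}
\end{table}

These results bear on the alternative posed in \cite{WWY}. By eqn.~(\ref{thermo}), $S(M,Q)$ does not contain $r_B$, and at fixed $Q$ the energy $E$ is an increasing function of $M$. Moving the wall thus relabels the energies and leaves the number of states $e^S$ unchanged, as is familiar from holography at finite cutoff \cite{MMV,HKST}. Case (iii) shows that this relabeling alone reverses the sign of $R$ for every nonextremal black hole outside families (i) and (ii). Eqn.~(\ref{near}) shows that it can make $|R|$ arbitrarily small for all of them. The first possibility of \cite{WWY} is therefore realized: $R$ contains information about the wall in addition to the counting of states. Its boundary dependence is no evidence that the microstates change, although a semiclassical calculation cannot exclude such a change.

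Our analysis concerns static spherical black holes and the $(U,\Phi)$ metric. For $\Lambda<0$ we have decided whether the sign of $R$ changes, but not the largest possible number of changes. Eqn.~(\ref{master}) holds for any $E(S,Q)$, and it could be used to look for a similar classification with $\Lambda>0$, with rotation, or with nonlinear electrodynamics.

\end{document}
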